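\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{tma}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{obs}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{A linear, positive and unconditionally energy stable fully discrete scheme for a chemo-repulsion model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the chemo-repulsion system with linear production
$$
\partial_t u-\Delta u-\nabla\cdot(u\nabla v)=0,\qquad \partial_t v-\Delta v+v=u,
$$
in a bounded polygonal or polyhedral domain of $\mathbb{R}^d$, $d=2,3$. We construct a fully discrete scheme which is linear and decoupled. For every time step $k$ and mesh size $h$, it is uniquely solvable, conserves the mass of $u$, keeps $u$ and $v$ positive, and dissipates the original energy $\int(u\ln u-u+1+\frac12|\nabla v|^2)$ with the dissipation constants of the continuous model. There is no regularization parameter and no auxiliary energy. The scheme is a mass-lumped $\mathbb{P}_1$ Finite Element method on nonobtuse meshes, and with Voronoi weights it applies to arbitrary triangulations. For finite-energy data we prove that subsequences converge to global weak solutions. For regular solutions in convex domains we prove the optimal $L^2$ error bound $O(k+h^2)$, uniformly in time. Neither result requires a relation between $k$ and $h$.
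\end{abstract}

\section{Introduction}
In chemo-repulsion, cells move away from a chemical signal. When the cells themselves produce the signal at a linear rate, the cell density $u\ge0$ and the chemical concentration $v\ge0$ solve
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_t u-\Delta u=\nabla\cdot(u\nabla v)\ \ \mbox{in }\Omega,\ t>0,\\
\partial_t v-\Delta v+v=u\ \ \mbox{in }\Omega,\ t>0,\\
\partial_\n u=\partial_\n v=0\ \ \mbox{on }\partial\Omega,\ t>0,\\
u(0)=u_0\ge0,\ v(0)=v_0\ge0\ \ \mbox{in }\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\mathbb{R}^d$, $d=2,3$, is bounded. The mass $\int_\Omega u$ is constant in time. In smooth domains, Cie\'slak, Lauren\c{c}ot and Morales-Rodrigo \cite{CLM} obtained global classical solutions for $d=2$ and global weak solutions for $d=3$. Their analysis rests on the energy
$$
\E(u,v)=\int_\Omega F(u)+\frac12\|\nabla v\|_0^2,\qquad F(s)=s\ln s-s+1 .
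$$
If the two equations are tested by $\ln u$ and $-\Delta v$, the coupling terms cancel and
\begin{equation}\label{law}
\frac{d}{dt}\E(u,v)+4\|\nabla\sqrt u\|_0^2+\|\Delta v\|_0^2+\|\nabla v\|_0^2=0 .
\end{equation}

Our starting point is the work of Guill\'en-Gonz\'alez, Rodr\'iguez-Bellido and Rueda-G\'omez \cite{GRR}, who gave three unconditionally energy stable Finite Element (FE) schemes for (\ref{model}). Their schemes \textbf{UV} and \textbf{US} are nonlinear and coupled. They dissipate an energy in which $F$ is replaced by a regularization $F_\eps$, their solutions are shown to be unique only for $k$ small in terms of $h$ and $\eps$, and $u$ is nonnegative only up to $O(\sqrt\eps)$ in $L^2$. Moreover, \textbf{UV} needs right-angled meshes. Their scheme \textbf{UZSW} is linear, but it dissipates a quadratized energy, and the simulations of \cite{GRR} show that it can produce negative densities and increase $\E$. Convergence is not studied in \cite{GRR}. Superlinear production is treated in \cite{GRRp,GRRq}; convergence is proved in \cite{GRRq} for quadratic production, where the energy is quadratic.

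For chemo-\emph{attraction}, there are linear decoupled schemes on Cartesian grids which are positive and dissipate the original energy. See Hu and Zhang \cite{HZ}, and Zhang, Zhang and Fu \cite{ZZF}, who also prove an $O(k+h^2)$ error bound when $k$ is comparable to $h$. These schemes exploit a gradient flow structure: the update of each unknown lowers the same free energy. This argument is not available for (\ref{model}), where the analogous functional $\int(F(u)+uv-\frac12|\nabla v|^2-\frac12v^2)$ is lowered by the $u$-equation and raised by the $v$-equation. For the Poisson--Nernst--Planck and drift-diffusion systems, which are also repulsive, positivity and unconditional dissipation are obtained in \cite{BCV,LWWYZ,SX} with nonlinear schemes. Auxiliary variable methods such as \cite{YD} are linear, but they control a modified energy.

The aim of this paper is to obtain all these properties with a single scheme. We introduce a linear decoupled scheme \textbf{LUV} and prove the following.
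\begin{enumerate}
\item[(i)] For all $k$ and $h$ it is uniquely solvable, conservative and positive, and it satisfies the discrete form of (\ref{law}), as an inequality, with the same function $F$ and the same constants (Theorems \ref{Tenergy} and \ref{Twell}). No angle condition is needed.
\item[(ii)] For finite-energy data in a Lipschitz polygon or polyhedron, subsequences converge to global weak solutions as $(k,h)\to0$ in any manner (Theorem \ref{Tconv}).
\item[(iii)] For regular solutions in convex domains, the $L^2$ error is $O(k+h^2)$, uniformly in time and with no relation between $k$ and $h$ (Theorem \ref{Terr}).
\end{enumerate}
As far as we know, no earlier linear scheme for (\ref{model}) satisfies (i), and (ii)--(iii) had not been proved for any energy stable scheme for this model.

The main idea is the following. A linear implicit drift-diffusion step with potential $w$ increases $\int F(u)$ by at most $-\int u^{n-1}\ln(1-k\Delta w)$. This bound involves only the \emph{old} density. Hence it can be compensated in advance in the $v$-equation, by using the diffusion coefficient $1+k(u^{n-1}+\kappa)$, where $\kappa$ is the mean density, and by a limiter which keeps the argument of the logarithm away from zero. A density-dependent coefficient of a similar kind appears, for a different purpose, in asymptotic preserving schemes for plasmas \cite{CDV}. The space discretization uses known tools: edge weights \cite{XZ}, two-point fluxes on Voronoi cells \cite{EGH}, and a flux of the Scharfetter--Gummel type studied in \cite{CD}.

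Section 2 contains the notation and preliminary results. In Section 3 we define the scheme and prove its stability and well-posedness. Convergence to weak solutions is proved in Section 4 and the error estimates in Section 5. Section 6 collects the conclusions.

\section{Notation and preliminary results}
Let $\Omega$ be a bounded connected polygon or polyhedron with Lipschitz boundary. We write $(\cdot,\cdot)$ for the $L^2$-inner product and $\|\cdot\|_m$ for the $H^m$-norm. As in \cite{GRR}, $\{\mathcal T_h\}$ is a shape-regular and quasi-uniform family of triangulations. The vertices are $\{x_j\}$, $U_h$ is the continuous $\mathbb P_1$ space, $\{N_j\}$ is its nodal basis and $\Pi^h$ is the Lagrange interpolation operator. We set $t_n=nk$ and $\delta_ta^n=(a^n-a^{n-1})/k$. The constants $c,C>0$ never depend on $k$, $h$ or $n$.

Products and nonlinear functions of elements of $U_h$ are always taken \emph{node by node}. A continuous function appearing in a discrete expression stands for its interpolant.

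We attach a cell $D_j$ to each vertex and a weight $\omega_{ij}=\omega_{ji}\ge0$ to each pair of distinct vertices, in either of the following ways.
\begin{enumerate}
\item[({\bf FE})] $D_j$ is the barycentric dual cell and $\omega_{ij}=-(\nabla N_i,\nabla N_j)$. This choice is allowed when these numbers are nonnegative \cite{XZ}. This holds on all nonobtuse meshes, such as the right-angled meshes of the scheme \textbf{UV}.
\item[({\bf VO})] $D_j$ is the set of points of $\Omega$ whose nearest vertex is $x_j$, and $\omega_{ij}=|\sigma_{ij}|/|x_i-x_j|$, where $\sigma_{ij}=\Omega\cap\partial D_i\cap\partial D_j$. This choice is allowed on \emph{every} triangulation.
\end{enumerate}
An \emph{edge} $e=(i,j)$ is a pair with $\omega_e:=\omega_{ij}>0$, with a fixed orientation. For $\chi\in U_h$ and a vector field $G$ we put
$$
[\chi]_e=\chi_i-\chi_j,\qquad \{\chi\}_e=\tfrac12(\chi_i+\chi_j),\qquad G_e=G(x_i)\cdot(x_i-x_j).
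$$
We denote by $\widehat\chi$ the function equal to $\chi_j$ on $D_j$, and we define
$$
(\chi,\psi)^h=(\widehat\chi,\widehat\psi),\qquad \mean{\chi}=\frac{(\chi,1)^h}{|\Omega|},\qquad a_h(\chi,\psi)=\sum_e\omega_e[\chi]_e[\psi]_e,
$$
together with $|\chi|_h^2=(\chi,\chi)^h$ and $|\chi|_a^2=a_h(\chi,\chi)$. The discrete counterpart of $-\Delta$ is the operator $L:U_h\to U_h$ given by $(L\chi,\psi)^h=a_h(\chi,\psi)$. In case ({\bf FE}), $(\cdot,\cdot)^h$ is the usual lumped product and $a_h(\chi,\psi)=(\nabla\chi,\nabla\psi)$.

Since $\Omega$ is Lipschitz, distinct vertices are at distance at least $ch$, and vertices at distance at most $2h$ are joined by a bounded number of simplices. In both cases $D_j\subset\overline B(x_j,h)$, $|D_j|\ge ch^d$, edges have length at most $2h$, and $\omega_e\le Ch^{d-2}$. By scaling, for $1\le p<\infty$ and $\chi\in U_h$, the norms $\|\widehat\chi\|_{L^p}$ and $\|\chi\|_{L^p}$ are uniformly equivalent, and
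\begin{equation}\label{scal}
\sum_e h^{d-p}|[\chi]_e|^p+h^{-p}\|\widehat\chi-\chi\|_{L^p}^p\le C\|\nabla\chi\|_{L^p}^p,\qquad \|\widehat\chi\|_{BV}\le C\|\chi\|_{W^{1,1}} .
\end{equation}

\begin{lem}\label{Lmesh}
For all $\chi\in U_h$ we have $c\|\nabla\chi\|_0\le|\chi|_a\le C\|\nabla\chi\|_0$. If $G$ is Lipschitz and $G\cdot\n=0$ on $\partial\Omega$, then
\begin{equation}\label{cons}
\Big|\sum_e\omega_eG_e[\chi]_e-(G,\nabla\chi)\Big|\le Ch\|G\|_{W^{1,\infty}}\|\nabla\chi\|_{L^1}.
\end{equation}
\end{lem}
\begin{proof}
In case ({\bf FE}) the first claim is trivial. For the second, split each $\omega_{ij}$ into its element contributions, which are $O(h^{d-2})$. On each simplex the formula is exact for constant $G$, and $G$ oscillates by at most $Ch\|G\|_{W^{1,\infty}}$.

In case ({\bf VO}), the upper bound follows from (\ref{scal}). If $x_a,x_b$ are vertices of an open simplex $K$, then $D_a\cap K$ and $D_b\cap K$ have measure at least $ch^d$. The Poincar\'e inequality in $BV(K)$, applied to $\widehat\chi$, gives
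$$
h^d|\chi_a-\chi_b|\le Ch\sum_e|\sigma_e\cap K|\,|[\chi]_e| .
$$
Since $\sum_e|\sigma_e\cap K|\le Ch^{d-1}$, we get $\|\nabla\chi\|_{L^2(K)}^2\le Ch^{-1}\sum_e|\sigma_e\cap K|[\chi]_e^2$. Summing over $K$ gives the lower bound.

Finally, $n_e=(x_j-x_i)/|x_j-x_i|$ is the normal to $\sigma_e$ pointing out of $D_i$, so that $\omega_eG_e=-\int_{\sigma_e}G\cdot n_e+O(h|\sigma_e|\,\|G\|_{W^{1,\infty}})$. By the divergence theorem, $\sum_e[\chi]_e\int_{\sigma_e}G\cdot n_e=(\nabla\cdot G,\widehat\chi)$. Replacing $\widehat\chi$ by $\chi$ with the help of (\ref{scal}) and integrating by parts, we obtain (\ref{cons}).
\end{proof}

In particular the graph of edges is connected. The Sobolev--Poincar\'e inequality, duality and an inverse inequality give
\begin{equation}\label{sob}
\|\chi-\mean\chi\|_{L^6}\le C|\chi|_a,\qquad |\chi|_a\le C\|L\chi\|_{L^{6/5}},\qquad |L\chi|_h\le Ch^{-1}|\chi|_a .
\end{equation}

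To discretize $\nabla z+z\nabla w$, let
$$
\alpha(s)=\sqrt{1+s^2/4},\qquad \beta(s)=\alpha(s)+s/2 .
$$
Then $\beta>0$, $\beta(s)\beta(-s)=1$ and $\beta(s)-\beta(-s)=s$. Also $\beta'>0$ and $\beta'(s)+\beta'(-s)=1$. For $z\in U_h$ and $s\in\mathbb R$ we define
\begin{equation}\label{flux}
J_e(z,s):=\beta(s)z_i-\beta(-s)z_j=\alpha(s)[z]_e+s\{z\}_e=[z]_e+s\,z_e^* .
\end{equation}
Here $z_e^*$ lies between $z_i$ and $z_j$, because $0\le\alpha(s)-1\le|s|/2$. We set
$$
j_h(z,w;\chi)=\sum_e\omega_eJ_e(z,[w]_e)[\chi]_e ,
$$
which is linear in $z$ and in $\chi$. Finally, let $H(a|b)=a\ln(a/b)-a+b\ge0$ for $a\ge0$, $b>0$.

\begin{lem}\label{Lelem}
For $a,b>0$ and $s\in\mathbb R$,
\begin{gather}
\big(\beta(s)a-\beta(-s)b\big)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2+s(a-b),\label{el1}\\
\ln\max\{1+s,\tfrac12\}\ge s-\tfrac45s^2 .\label{el2}
\end{gather}
\end{lem}
\begin{proof}
The left side of (\ref{el1}) equals $\beta(s)H(a|b)+\beta(-s)H(b|a)+s(a-b)$. Since $\beta(s)\beta(-s)=1$, it suffices to prove $H(a|b)H(b|a)\ge4(\sqrt a-\sqrt b)^4$. By homogeneity take $a=e^\ell$, $b=e^{-\ell}$. One quarter of the difference of the two sides is then
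$$
\ell\sinh2\ell-\tfrac52\cosh2\ell+8\cosh\ell-\ell^2-\tfrac{11}2=\sum_{m\ge3}\big((m-\tfrac52)4^m+8\big)\frac{\ell^{2m}}{(2m)!}\ge0 .
$$
For (\ref{el2}), the function $\ln(1+s)-s+\frac45s^2$ increases on $[-\frac12,-\frac38]$, decreases on $[-\frac38,0]$ and increases on $[0,\infty)$. Its values at $-\frac12$ and $0$ are $\frac7{10}-\ln2>0$ and $0$. For $s\le-\frac12$ we have $s-\frac45s^2\le-\frac7{10}<-\ln2$.
\end{proof}

We will also use the following case of \cite[Theorem 1]{DJ}.
\begin{lem}\label{LDJ}
Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact and the second continuous. Let $z_k$ be constant on each interval $(t_{n-1},t_n]$, with $k\to0$. If $z_k$ is bounded in $L^1(0,T;X)$ and $k^{-1}(z_k-z_k(\cdot-k))$ is bounded in $L^1(k,T;Y)$, then $\{z_k\}$ is relatively compact in $L^1(0,T;B)$.
\end{lem}

\section{Scheme LUV}
We consider the following first order in time, linear and decoupled scheme.
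\begin{itemize}
\item \underline{\emph{Scheme \textbf{LUV}}:}\\
{\bf Initialization}: Take $u^0,v^0\in U_h$ with $u^0\ge0$, $u^0\ne0$, and set $\kappa=\mean{u^0}$.\\
{\bf Time step} n: Given $(u^{n-1},v^{n-1})$, compute successively $v^n,w^n,u^n\in U_h$.
\begin{enumerate}
\item With $b^n=u^{n-1}+\kappa$, solve
\begin{equation}\label{S1}
\delta_tv^n+(1+kb^n)Lv^n+v^n=u^{n-1}.
\end{equation}
\item With $q^n=Lv^n$ and $\mu^n=\max\{1+kq^n,\frac12\}$, solve
\begin{equation}\label{S2}
1+kLw^n=\mu^n/\mean{\mu^n},\qquad \mean{w^n}=\mean{v^n}.
\end{equation}
\item Solve
\begin{equation}\label{S3}
(\delta_tu^n,\chi)^h+j_h(u^n,w^n;\chi)=0,\qquad\forall\chi\in U_h .
\end{equation}
\end{enumerate}
\end{itemize}
In Theorem \ref{Twell} we show, independently of the next subsection, that these linear problems are uniquely solvable and that $u^n>0$ for $n\ge1$.

\begin{obs}
If $kq^n\ge-\frac12$ at all nodes, then $w^n=v^n$ and Step 2 requires no solve.
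\end{obs}

The action of the limiter is measured by $r^n=(-q^n-\frac1{2k})_+$. It satisfies
\begin{equation}\label{r}
\mu^n=1+k(q^n+r^n),\qquad\mean{\mu^n}=1+k\mean{r^n},\qquad 0\le r^n\le\min\{|q^n|,\tfrac k2(q^n)^2\}.
\end{equation}
From (\ref{S2}) and (\ref{sob}) we deduce
\begin{equation}\label{wv}
L(w^n-v^n)=\frac{r^n-\mean{r^n}-k\mean{r^n}q^n}{1+k\mean{r^n}},\qquad |w^n-v^n|_a\le C(1+k|v^n|_a)\|r^n\|_{L^{6/5}} .
\end{equation}

\subsection{Mass conservation and energy-stability}
Taking $\chi=1$ in (\ref{S3}) gives $\mean{u^n}=\kappa$ for all $n$. The discrete energy is
$$
\E^h(u,v)=(F(u),1)^h+\tfrac12|v|_a^2 .
$$
In case ({\bf FE}), this is the energy of the scheme \textbf{UV} of \cite{GRR} with $F$ itself in place of $F_\eps$.

\begin{tma}{\bf(Unconditional stability)}\label{Tenergy}
For all $k,h>0$ and $n\ge1$, the solution of \textbf{LUV} satisfies
\begin{equation}\label{dlaw}
\delta_t\E^h(u^n,v^n)+4|\sqrt{u^n}|_a^2+|Lv^n|_h^2+|v^n|_a^2+\frac k2|\delta_tv^n|_a^2+\frac k5\big(b^n,(Lv^n)^2\big)^h\le0 .
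\end{equation}
\end{tma}
\begin{proof}
Let $\nu=\mu^n/\mean{\mu^n}>0$. We test (\ref{S3}) by $\ln u^n$ and use (\ref{el1}) on each edge. Since $a_h(w^n,u^n)=k^{-1}(\nu-1,u^n)^h$ by (\ref{S2}), we obtain
$$
\frac1k\big((u^n-u^{n-1})\ln u^n+u^n(\nu-1),1\big)^h+4|\sqrt{u^n}|_a^2\le0 .
$$
At each node we have the identity
$$
(u^n-u^{n-1})\ln u^n+u^n(\nu-1)=F(u^n)-F(u^{n-1})+u^{n-1}\ln\nu+H(u^{n-1}|\nu u^n).
$$
Dropping $H\ge0$ and using $(u^{n-1},1)^h=\kappa|\Omega|$, we get
$$
\delta_t(F(u^n),1)^h+4|\sqrt{u^n}|_a^2\le-\frac1k(u^{n-1},\ln\mu^n)^h+\frac{\kappa|\Omega|}k\ln\mean{\mu^n}.
$$
By (\ref{el2}), $\ln\mu^n\ge kq^n-\frac45k^2(q^n)^2$. By (\ref{r}), $\ln\mean{\mu^n}\le\frac{k^2}2\mean{(q^n)^2}$. Therefore
\begin{equation}\label{eu}
\delta_t(F(u^n),1)^h+4|\sqrt{u^n}|_a^2\le-(u^{n-1},q^n)^h+k\Big(\frac45u^{n-1}+\frac\kappa2,(q^n)^2\Big)^h .
\end{equation}
On the other hand, testing (\ref{S1}) by $q^n$ gives
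\begin{equation}\label{ev}
\frac12\delta_t|v^n|_a^2+\frac k2|\delta_tv^n|_a^2+|q^n|_h^2+|v^n|_a^2+k\big(u^{n-1}+\kappa,(q^n)^2\big)^h=(u^{n-1},q^n)^h .
\end{equation}
The sum of (\ref{eu}) and (\ref{ev}) implies (\ref{dlaw}).
\end{proof}

\begin{cor}{\bf(Uniform estimates and decay)}\label{Cest}
Let $\E^n=\E^h(u^n,v^n)$. For all $n\ge1$,
\begin{gather}
\E^n+k\sum_{m=1}^n\Big(4|\sqrt{u^m}|_a^2+|q^m|_h^2+|v^m|_a^2+\frac k5(b^m,(q^m)^2)^h\Big)\le\E^0,\label{U1}\\
\big|\mean{v^n}-\kappa-(1+k)^{-n}(\mean{v^0}-\kappa)\big|\le C_0\min\{1,\sqrt k\},\label{U2}\\
k\sum_{m=1}^n|w^m-v^m|_a^4\le C_0k^{1/3}\qquad\mbox{if }k\le1,\label{U3}\\
0\le\E^n-|\Omega|F(\kappa)\le(1+\lambda k)^{-n}\big(\E^0-|\Omega|F(\kappa)\big).\label{U4}
\end{gather}
Here $\lambda>0$ depends only on $\Omega$ and the mesh regularity, and $C_0$ depends in addition on an upper bound for $\E^0$.
\end{cor}
\begin{proof}
Summing (\ref{dlaw}) gives (\ref{U1}). Note that $\kappa\le C_0$, because $F$ is superlinear.

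The mean of (\ref{S1}) is $\delta_t\mean{v^n}+\mean{v^n}=\kappa-g^n$, with $g^n=k\mean{b^nq^n}$. Since $\mean{b^n}=2\kappa$, the Cauchy--Schwarz inequality and (\ref{U1}) give $k\sum_m(g^m)^2\le C_0k$. The left side of (\ref{U2}) equals $|k\sum_{m\le n}(1+k)^{m-n-1}g^m|$, which is thus at most $(C_0k/(2+k))^{1/2}$.

By (\ref{r}) and interpolation between $L^1$ and $L^2$, $\|r^m\|_{L^{6/5}}\le Ck^{2/3}|q^m|_h^{5/3}$. Hence (\ref{wv}) gives
$$
|w^m-v^m|_a^4\le C_0k^{1/3}\,(k|q^m|_h^2)^{7/3}\,|q^m|_h^2 ,
$$
and (\ref{U3}) follows from (\ref{U1}).

Finally, let $f=\sqrt{u^n}$ and $g=f-\sqrt\kappa$. Since $0\le\sqrt\kappa-\mean f\le(\kappa-\mean f^2)^{1/2}=|\Omega|^{-1/2}|f-\mean f|_h$, (\ref{sob}) gives $\|g\|_{L^4}\le C|f|_a$. Moreover $|g|_h\le C\sqrt\kappa$ and $H(u^n|\kappa)\le C(g^2+|g|^3/\sqrt\kappa)$. Thus
$$
(F(u^n),1)^h-|\Omega|F(\kappa)=(H(u^n|\kappa),1)^h\le C\|g\|_{L^4}^2\le C|f|_a^2 .
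$$
Inserting this in (\ref{dlaw}), we obtain (\ref{U4}).
\end{proof}

\subsection{Well-posedness}
\begin{tma}{\bf(Unconditional unique solvability and positivity)}\label{Twell}
For all $k,h>0$ the scheme \textbf{LUV} has a unique solution, and $u^n>0$ for $n\ge1$. If $v^0\ge0$, then also $v^n>0$ for $n\ge1$.
\end{tma}
\begin{proof}
Assume $u^{n-1}\ge0$ and $u^{n-1}\ne0$. The matrix of (\ref{S1}) has nonpositive off-diagonal entries and row sums $1+1/k$. The matrix of (\ref{S3}) has off-diagonal entries $-\omega_{ij}\beta(w^n_j-w^n_i)\le0$ and column sums $|D_j|/k$. Both are irreducible, since the graph is connected. Hence both are nonsingular M-matrices whose inverses have positive entries. Problem (\ref{S2}) is uniquely solvable because $\mu^n/\mean{\mu^n}-1$ has zero mean. The claims follow by induction.
\end{proof}

\begin{obs}
Theorems \ref{Tenergy} and \ref{Twell} use only that $|D_j|>0$, $\omega_{ij}\ge0$ and that the graph is connected. They do not need shape-regularity or quasi-uniformity.
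\end{obs}

\section{Convergence to weak solutions}
Let $u_0\ge0$, $u_0\ne0$, $F(u_0)\in L^1(\Omega)$ and $0\le v_0\in H^1(\Omega)$. We abbreviate $L^p(0,T;X)$ by $L^pX$ and put $Q_T=(0,T)\times\Omega$.

\begin{defi}
A pair of nonnegative functions $(u,v)$ is a weak solution of (\ref{model}) if, for all $T>0$,
$$
u\in L^\infty L^1\cap L^{4/3}L^2\cap L^{5/4}W^{1,5/4},\quad\sqrt u\in L^2H^1,\quad v\in L^\infty H^1,\quad\Delta v\in L^2L^2,
$$
if for all $\varphi\in C_c^\infty([0,\infty)\times\overline\Omega)$
\begin{align}
\int_0^\infty\big(-(u,\partial_t\varphi)+(\nabla u+u\nabla v,\nabla\varphi)\big)&=(u_0,\varphi(0)),\label{W1}\\
\int_0^\infty\big(-(v,\partial_t\varphi)+(\nabla v,\nabla\varphi)+(v-u,\varphi)\big)&=(v_0,\varphi(0)),\label{W2}
\end{align}
and if for a.e. $t>0$
\begin{equation}\label{W3}
\E(u(t),v(t))+\int_0^t\big(4\|\nabla\sqrt u\|_0^2+\|\Delta v\|_0^2+\|\nabla v\|_0^2\big)\le\E(u_0,v_0).
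\end{equation}
Here $\Delta$ is the Neumann Laplacian, so that $v\in L^2H^2$ when $\Omega$ is convex.
\end{defi}

We take nonnegative discrete initial data such that
\begin{equation}\label{init}
\widehat{u^0}\to u_0\ \mbox{in }L^1,\qquad v^0\to v_0\ \mbox{in }L^2,\qquad\E^h(u^0,v^0)\to\E(u_0,v_0).
\end{equation}
Such data exist. For $u^0$ take the cell averages of $u_0$, and use Jensen's inequality and Fatou's lemma. For $v^0$ take a diagonal sequence of interpolants of smooth nonnegative approximations of $v_0$, and use (\ref{lim}) below. Let $u_{kh},v_{kh},w_{kh},q_{kh}$ be equal to $u^n,v^n,w^n,q^n$ on $(t_{n-1},t_n]$.

\begin{tma}{\bf(Unconditional convergence)}\label{Tconv}
Assume (\ref{init}). Every sequence $(k,h)\to(0,0)$ has a subsequence along which, for all $T>0$,
$$
u_{kh}\to u\ \mbox{ in }L^1L^2,\qquad v_{kh}\to v\ \mbox{ in }L^2L^2,
$$
where $(u,v)$ is a weak solution of (\ref{model}).
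\end{tma}
\begin{proof}
We fix $T$; a diagonal argument then covers all $T$.

\emph{1. Bounds.} By (\ref{U1})--(\ref{U2}), $v_{kh}$ is bounded in $L^\infty H^1$ and $q_{kh}$ in $L^2L^2$. The nodal square root $f_{kh}$ of $u_{kh}$ is bounded in $L^\infty L^2\cap L^2H^1$, hence in $L^{10/3}(Q_T)\cap L^{8/3}L^4\cap L^2L^6$. On each simplex $K$ we have $|\nabla u_{kh}|\le C(\max_Kf_{kh})|\nabla f_{kh}|$. Therefore
$$
u_{kh}\ \mbox{ is bounded in }\ L^\infty L^1\cap L^{4/3}L^2\cap L^1L^3\cap L^{5/4}W^{1,5/4}.
$$
By the Cauchy--Schwarz inequality and (\ref{U1}), the stabilization term satisfies
\begin{equation}\label{stab}
k\sum_{t_{n-1}<T}\|kb^nq^n\|_{L^1}\le C\sqrt k .
\end{equation}

\emph{2. Compactness.} Since $\omega_e\le Ch^{d-2}$, for $z,\chi\in U_h$ we have
\begin{equation}\label{drift}
h\sum_e\omega_e(|z_i|+|z_j|)\,|[\chi]_e|\le C|z|_h|\chi|_a .
\end{equation}
Given $\varphi\in W^{1,\infty}(\Omega)$, take for $\chi$ in (\ref{S3}) the function whose nodal values are the cell averages of $\varphi$. By (\ref{flux}), (\ref{scal}) and (\ref{drift}),
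$$
|(\delta_t\widehat{u^n},\varphi)|\le C\big(\|\nabla u^n\|_{L^1}+|u^n|_h|w^n|_a\big)\|\varphi\|_{W^{1,\infty}}.
$$
The bracket is bounded in $L^1(0,T)$, because $|w_{kh}|_a$ is bounded in $L^4(0,T)$ by (\ref{U3}). We apply Lemma \ref{LDJ} with $X=BV$, $B=L^1$ and $Y=(W^{1,\infty})'$. Along a subsequence, $\widehat u_{kh}\to u$ in $L^1(Q_T)$. By (\ref{scal}) and the $L^1L^3$ bound, both $\widehat u_{kh}$ and $u_{kh}$ converge to $u$ in $L^1L^2$.

By (\ref{S1}) and (\ref{stab}), $\delta_tv^n$ is bounded in $L^1(Q_T)$. In the same way, we get $v_{kh}\to v$ in $L^1(Q_T)$, and then in $L^2(Q_T)$. We may also assume that
$$
u_{kh}\rightharpoonup u\ \mbox{in }L^{5/4}W^{1,5/4},\qquad (f_{kh},v_{kh})\rightharpoonup(\sqrt u,v)\ \mbox{in }(L^2H^1)^2,\qquad\widehat q_{kh}\rightharpoonup q\ \mbox{in }L^2L^2 .
$$

\emph{3. Consistency.} If $1<p<\infty$, $\chi_h\rightharpoonup\chi$ in $L^pW^{1,p}$ with $\chi_h(t)\in U_h$, and $G\in C^1(\overline{Q_T})^d$, then
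\begin{equation}\label{lim}
\int_0^T\sum_e\omega_eG_e[\chi_h]_e\to\int_0^T(G,\nabla\chi).
\end{equation}
Indeed, this follows from (\ref{cons}) if $G$ vanishes near $\partial\Omega$. In general, cutting $G$ off in a boundary strip of width $\delta$ changes both sides by $O((\delta+h)^{1-1/p})$, by (\ref{scal}) and H\"older's inequality. For smooth $\varphi$ we have $[\varphi]_e=(\nabla\varphi)_e+O(h^2)$, so (\ref{lim}) gives $\int_0^Ta_h(\chi_h,\varphi)\to\int_0^T(\nabla\chi,\nabla\varphi)$. In particular $q=-\Delta v$.

\emph{4. The equations.} For $t\in(t_{n-1},t_n]$ we test (\ref{S1}) and (\ref{S3}) by $\Pi^h\varphi(t)$ and integrate in $t$. The discrete time derivatives pass to the limit after summation by parts, using (\ref{init}). The time shift of $\widehat u_{kh}$ also converges to $u$ in $L^1(Q_T)$. With Step 3 and (\ref{stab}), this proves (\ref{W2}).

For (\ref{W1}), omitting the indices $kh$, we write
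$$
j_h(u,w;\varphi)=a_h(u,\varphi)+\sum_e\omega_eu_e^*[v]_e[\varphi]_e+\sum_e\omega_eu_e^*[w-v]_e[\varphi]_e .
$$
The first term is covered by Step 3. By (\ref{drift}), the $L^{4/3}L^2$ bound and (\ref{U3}), the time integral of the third term is $O(k^{1/12})$. In the second term we replace $u_e^*$ by $g(t,x_i)$, with $g$ smooth. By (\ref{drift}) and the $L^\infty H^1$ bound on $v_{kh}$, the error is at most $C\|\widehat u_{kh}-g\|_{L^1L^2}+C_gh$. By (\ref{lim}) with $G=g\nabla\varphi$, the modified term converges to $\int_0^T(g\nabla v,\nabla\varphi)$. Letting $g\to u$ in $L^1L^2$ proves (\ref{W1}).

\emph{5. The energy inequality.} Let $\zeta\ge0$ be a smooth function of $t$, and let $\chi_h\rightharpoonup\chi$ in $L^2H^1$. For smooth $G$,
$$
|\chi_h|_a^2\ge2\sum_e\omega_eG_e[\chi_h]_e-\sum_e\omega_eG_e^2 .
$$
Denoting by $x^l$ the coordinate functions, we have $G_e^2=\sum_l(G^lG)_e[x^l]_e$. Thus (\ref{lim}) applies to both sums. Letting $G\to\nabla\chi$, we find $\liminf\int_0^T\zeta|\chi_h|_a^2\ge\int_0^T\zeta\|\nabla\chi\|_0^2$.

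Now multiply (\ref{U1}), for $t\in(t_{n-1},t_n]$, by a nonnegative test function of $t$ and integrate. We apply the last inequality to $f_{kh}$ and $v_{kh}$, Fatou's lemma to $F(\widehat u_{kh})$, and weak lower semicontinuity to $\widehat q_{kh}$. Together with (\ref{init}), this gives (\ref{W3}).
\end{proof}

\section{Error estimates}
In this section $\Omega$ is convex and $0<T\le\infty$. We assume that (\ref{model}) has a solution with $u\ge0$, $u_0\ne0$, such that
\begin{equation}\label{reg}
u,\ v,\ \partial_tu,\ \partial_tv\ \mbox{ are bounded and continuous from $[0,T)$ into }C^4(\overline\Omega).
\end{equation}
By the equations, $\partial_t^2u$ and $\partial_t^2v$ are then bounded. No positive lower bound on $u$ is assumed.

For $\varphi\in C^4(\overline\Omega)$ with $\partial_\n\varphi=0$, we define $\tau(\varphi),\theta(\varphi)\in U_h$ by
$$
\tau(\varphi)=L\Pi^h\varphi+\Pi^h\Delta\varphi,\qquad L\theta(\varphi)=\tau(\varphi)-\mean{\tau(\varphi)},\qquad\mean{\theta(\varphi)}=0 .
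$$
Thus $\Pi^h\varphi-\theta(\varphi)$ is an elliptic projection of $\varphi$.

\begin{tma}{\bf(Optimal error estimates, uniform in time)}\label{Terr}
Assume (\ref{reg}), and take $u^0=\Pi^hu_0$ and $v^0=\Pi^hv_0-\theta(v_0)$. There exist $\eps_0,C>0$ such that, if $k+h^2\le\eps_0$, then for all $t_n<T$
\begin{align*}
\|u^n-u(t_n)\|_0+\|v^n-v(t_n)\|_0&\le C(k+h^2),\\
\|v^n-v(t_n)\|_1+\Big(\frac k{1+t_n}\sum_{m=1}^n\|u^m-u(t_m)\|_1^2\Big)^{1/2}&\le C(k+h).
\end{align*}
This holds in both cases ({\bf FE}) and ({\bf VO}), and includes $T=\infty$.
\end{tma}
The sign of $v^0$ plays no role here. By Lemma \ref{Ltheta} below, $v^0\ge0$ for small $h$ if $\min v_0>0$.

\subsection{Consistency}
The next two lemmas are auxiliary facts about the discrete Laplacian. In case ({\bf FE}) they are classical. For superconvergence of two-point fluxes, see \cite{DN} and the references therein. We include proofs of the forms we need.

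\begin{lem}\label{Lsecond}
Let $f\in C^2(\overline\Omega)$, $\varphi\in C^4(\overline\Omega)$, $\psi\in H^2(\Omega)$ with $\partial_\n\varphi=\partial_\n\psi=0$, and $\chi\in U_h$. Then
\begin{align}
|a_h(\psi,\chi)+(\Delta\psi,\widehat\chi)|&\le Ch\|\psi\|_2|\chi|_a,\label{c1}\\
|(f,1)^h-(f,1)|&\le Ch^2\|f\|_{C^2},\label{c2}\\
|(\tau(\varphi),\psi)^h|&\le Ch^2\|\varphi\|_{C^4}\|\psi\|_2.\label{c3}
\end{align}
\end{lem}
\begin{proof}
\emph{Case} ({\bf FE}). Let $I\psi=\Pi^h\psi-\psi$. The expression in (\ref{c1}) is $(\nabla I\psi,\nabla\chi)+(\Delta\psi,\widehat\chi-\chi)$, and the one in (\ref{c2}) is $(If,1)$. Moreover,
$$
(\tau(\varphi),\psi)^h=(\nabla I\varphi,\nabla I\psi)-(I\varphi,\Delta\psi)-(\Delta\varphi,I\psi)+(I(\psi\Delta\varphi),1).
$$
The three bounds follow from the interpolation estimates.

\emph{Case} ({\bf VO}). Let $d_e=|x_j-x_i|$, and extend $\psi$ to $H^2(\mathbb R^d)$. The Bramble--Hilbert lemma and a scaled trace inequality give
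\begin{equation}\label{BH}
\int_{\sigma_e}|\psi_j-\psi_i-d_e\,n_e\cdot\nabla\psi|\le Ch^{1+d/2}\|D^2\psi\|_{L^2(B(x_i,3h))}.
\end{equation}
These balls have bounded overlap. By the divergence theorem,
\begin{equation}\label{div}
a_h(\psi,\chi)+(\Delta\psi,\widehat\chi)=\sum_e\frac{\chi_j-\chi_i}{d_e}\int_{\sigma_e}(\psi_j-\psi_i-d_e\,n_e\cdot\nabla\psi).
\end{equation}
So (\ref{c1}) follows from (\ref{BH}) and (\ref{scal}).

Let $y(x)=x-x_j$ on $D_j$. Then $y$ is the gradient of the Lipschitz function $\frac12\min_j|x-x_j|^2$, which is at most $h^2/2$. Integration by parts gives
\begin{equation}\label{mom}
|(y,X)|\le Ch^2\|X\|_{W^{1,1}}\qquad\mbox{for every vector field }X\in W^{1,1}(\Omega)^d .
\end{equation}
We have $\widehat f-f=-y\cdot\nabla f+O(h^2)$ and $\|\widehat\psi-\psi\|_0\le Ch\|\psi\|_2$. Hence (\ref{mom}) with $X=\psi\nabla f$ gives
$$
|(\widehat f-f,\widehat\psi)|\le Ch^2\|f\|_{C^2}\|\psi\|_2 .
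$$
With $\psi=1$ this is (\ref{c2}). With $f=\Delta\varphi$, it reduces (\ref{c3}) to a bound for $R=a_h(\varphi,\psi)+(\Delta\varphi,\widehat\psi)$.

Normalize $\|\varphi\|_{C^4}=\|\psi\|_2=1$. Let $S=D^2\varphi(x)$, and let $\xi=x-\frac12(x_i+x_j)$ on $\sigma_e$. A Taylor expansion at the midpoint gives
$$
(\varphi_j-\varphi_i)/d_e-n_e\cdot\nabla\varphi(x)=-n_e\cdot S\xi+O(h^2).
$$
Using (\ref{div}) for the pair $(\varphi,\Pi^h\psi)$, and then (\ref{BH}), we obtain
$$
R=-\sum_e\int_{\sigma_e}d_e(n_e\cdot S\xi)(n_e\cdot\nabla\psi)+O(h^2).
$$
The traces of $y$ on $\sigma_e$ from $D_i$ and $D_j$ are $\xi\pm\frac12d_en_e$. Hence $Y=y\cdot Sy$ jumps by $2d_e\,n_e\cdot S\xi$ across $\sigma_e$. Since $\partial_\n\psi=0$, the last sum equals
$$
\frac12\sum_j\int_{D_j}\nabla\cdot(Y\nabla\psi)=(y,S\nabla\psi)+O(h^2).
$$
This is $O(h^2)$ by (\ref{mom}).
\end{proof}

\begin{lem}\label{Ltheta}
Let $\varphi\in C^4(\overline\Omega)$ with $\partial_\n\varphi=0$ and $\|\varphi\|_{C^4}\le1$. Then
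$$
\|L\Pi^h\varphi\|_{L^\infty}\le C,\qquad|\theta(\varphi)|_a+\|\theta(\varphi)\|_{L^\infty}\le Ch,\qquad|\mean{\tau(\varphi)}|+|\theta(\varphi)|_h\le Ch^2 .
$$
\end{lem}
\begin{proof}
By (\ref{cons}) with $G=\nabla\varphi$ and (\ref{scal}), $|(\tau,\chi)^h|\le Ch\|\chi\|_{W^{1,1}}$. The choice $\chi=N_j$ gives the first bound. It also follows that
$$
|a_h(\theta,\chi)|=|(\tau,\chi-\mean\chi)^h|\le Ch\|\nabla\chi\|_{L^1},
$$
whence $|\theta|_a\le Ch$.

Let $s_0$ be a median of $\widehat\theta$. For $s\ge s_0$, put $\chi=(\theta-s)_+$ and $A(s)=|\{\widehat\theta>s\}|$. Since the weights are nonnegative, $|\chi|_a^2\le a_h(\theta,\chi)\le ChA(s)^{1/2}|\chi|_a$. As $\widehat\chi$ vanishes on half of $\Omega$, (\ref{sob}) gives
$$
(s'-s)A(s')^{1/6}\le ChA(s)^{1/2}\qquad\mbox{for }s'>s .
$$
Stampacchia's iteration \cite[Chapter II, Lemma B.1]{KS} yields $\theta\le s_0+Ch$. Likewise $\theta\ge s_0-Ch$, and $\mean\theta=0$ gives $\|\theta\|_{L^\infty}\le Ch$.

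Next, (\ref{c3}) with $\psi=1$ bounds $\mean\tau$. Finally, let $-\Delta\psi=\widehat\theta$, $\partial_\n\psi=0$, $\int_\Omega\psi=0$. By convexity, $\|\psi\|_2\le C|\theta|_h$ (see \cite{Gri}). By (\ref{c1}) and (\ref{c3}),
$$
|\theta|_h^2\le(\tau-\mean\tau,\psi)^h+Ch\|\psi\|_2|\theta|_a\le Ch^2|\theta|_h .\qedhere
$$
\end{proof}

Put $\eps=k+h^2$. We will compare the discrete solution with
$$
V=\Pi^hv-\theta(v),\qquad U=\Pi^hu-\theta_*,\qquad \theta_*=\theta(u)+\tfrac12\big(\theta(uv)-u\,\theta(v)-v\,\theta(u)\big).
$$
Since $\theta$ is linear, $\theta(v)$, $\theta_*$ and their time derivatives are $O(h^2)$ in $L^2$ and $O(h)$ in $H^1\cap L^\infty$. In particular $|[V]_e|\le Ch$. Moreover, $Q:=LV=-\Pi^h\Delta v+\mean{\tau(v)}$ is bounded in $L^\infty$. We write $U^n=U(t_n)$, and similarly for $V$ and $Q$.

\begin{lem}\label{Lres}
For all $\chi\in U_h$ and $0<t_n<T$,
$$
|(\delta_tU^n,\chi)^h+j_h(U^n,V^n;\chi)|\le C\eps\|\chi\|_1,\qquad|\delta_tV^n+LV^n+V^n-U^{n-1}|_h\le C\eps .
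$$
\end{lem}
\begin{proof}
The second bound follows from the formula for $Q$ and a Taylor expansion in time. For the first, define $B(g,f)\in U_h$ by $(B(g,f),\chi)^h=\sum_e\omega_e\{g\}_e[f]_e[\chi]_e$. A direct computation gives
\begin{equation}\label{alg}
B(g,f)+B(f,g)=L(gf),\qquad B(g,f)-B(f,g)=gLf-fLg .
\end{equation}
Write $z\approx z'$ if $|(z-z',\chi)^h|\le Ch^2\|\chi\|_1$ for all $\chi\in U_h$.

Let $g\in\{u,v\}$ and $|\theta|_h\le Ch^2$. Then $B(\theta,g)\approx0$ by (\ref{drift}), and $\theta Lg\approx0$ by Lemma \ref{Ltheta}. So (\ref{alg}) gives
$$
B(g,\theta)\approx L(g\theta)\approx gL\theta .
$$
We now use $L\varphi=-\Delta\varphi+L\theta(\varphi)+\mean{\tau(\varphi)}$ for $\varphi=u,v,uv$. Since $2\nabla\cdot(u\nabla v)=\Delta(uv)+u\Delta v-v\Delta u$, we find
$$
B(u,v)=\tfrac12\big(L(uv)+uLv-vLu\big)\approx-\nabla\cdot(u\nabla v)+\tfrac12L\big(\theta(uv)+u\,\theta(v)-v\,\theta(u)\big).
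$$
Together with $B(u,V)\approx B(u,v)-L(u\,\theta(v))$, this gives $Lu+B(u,V)\approx-\partial_tu+L\theta_*$. Since $|[V]_e|\le Ch$, we also have $B(\theta_*,V)\approx0$. Therefore
$$
LU+B(U,V)\approx-\partial_tu .
$$
By (\ref{flux}) and $0\le\alpha([V]_e)-1\le Ch^2$, the quantity $j_h(U,V;\chi)$ differs from $(LU+B(U,V),\chi)^h$ by at most $Ch^2|\chi|_a$. Finally, $|\delta_tU^n-\partial_tu(t_n)|_h\le C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{Terr}}
Let
$$
E^n=u^n-U^n,\qquad\eta^n=v^n-V^n,\qquad\zeta^n=L\eta^n,\qquad X^n=|E^n|_h^2+\kappa|\eta^n|_a^2 ,
$$
and $\gamma_n=\|U^n-\kappa\|_{L^\infty}+\|Q^n\|_{L^\infty}\le C$. We have $\eta^0=0$ and $X^0\le Ch^4$. By (\ref{c2}), $\kappa$ is within $Ch^2$ of the mean of $u_0$, so $c\le\kappa\le C$ for small $h$. Both the exact and the discrete mass are conserved, so (\ref{c2}) also gives $|\mean{E^n}|\le Ch^2$. Hence
\begin{equation}\label{poin}
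\|E^n\|_1\le C(|E^n|_a+\eps),\qquad X^n\le C(|E^n|_a^2+|\zeta^n|_h^2+\eps^2).
\end{equation}

We prove by induction that $X^n\le M^2\eps^2$, with $M\ge1$ to be chosen. Assume this up to $n-1$. The constants $C$ below do not depend on $M$, while $\eps_0$ may. In particular we take $M\eps_0\le1$.

\emph{1. The $v$-equation.} By (\ref{S1}) and Lemma \ref{Lres},
\begin{equation}\label{eta}
\delta_t\eta^n+(1+kb^n)\zeta^n+\eta^n=E^{n-1}+\rho^n,\qquad|\rho^n|_h\le C\eps .
\end{equation}
Here $\rho^n$ includes the term $-kb^nQ^n$, and we used $|b^n|_h\le C+|E^{n-1}|_h\le C$. We test by $\zeta^n$ and use $b^n\ge0$:
\begin{equation}\label{E1}
\tfrac12\delta_t|\eta^n|_a^2+|\zeta^n|_h^2\le(E^{n-1},\zeta^n)^h+C\eps|\zeta^n|_h .
\end{equation}
By the induction hypothesis, $|\eta^n|_a^2+k|\zeta^n|_h^2\le CM^2\eps^2$. Combining this with the inverse inequality in (\ref{sob}), we get
\begin{equation}\label{small}
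|\zeta^n|_h^2\le\frac{CM^2\eps^2}{\max\{k,h^2\}}\le CM^2\eps .
\end{equation}
Thus $|\zeta^n|_h$ is as small as we wish when $\eps_0$ is small, whatever the ratio $k/h^2$. In particular $|\zeta^n|_h\le1$ and $|q^n|_h+|v^n|_a\le C$.

\emph{2. The limiter.} We may assume $k\|Q^n\|_{L^\infty}\le\frac14$. Since $q^n=Q^n+\zeta^n$,
$$
r^n\le\Big(|\zeta^n|-\frac1{4k}\Big)_+\le\min\{|\zeta^n|,k(\zeta^n)^2\}.
$$
Hence $\|r^n\|_{L^{6/5}}\le Ck^{2/3}|\zeta^n|_h$, and (\ref{wv}) gives
\begin{equation}\label{wv2}
|L(w^n-v^n)|_h\le C|\zeta^n|_h,\qquad|w^n-v^n|_a\le Ck^{2/3}|\zeta^n|_h .
\end{equation}

\emph{3. The $u$-equation.} We omit the index $n$. Since $J_e(\kappa,s)=\kappa s$,
$$
j_h(u^n,w;E)-j_h(U,V;E)=j_h(E,w;E)+\kappa\,a_h(w-V,E)+\big(j_h(U-\kappa,w;E)-j_h(U-\kappa,V;E)\big).
$$
We estimate the three terms on the right. By (\ref{flux}), $\alpha\ge1$ and $\{E\}_e[E]_e=\frac12[E^2]_e$,
$$
j_h(E,w;E)\ge|E|_a^2+\tfrac12(Lw,E^2)^h\ge|E|_a^2-\gamma|E|_h^2-C|\zeta|_h\|E\|_1^2 ,
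$$
where we used $Lw=Q+\zeta+L(w-v^n)$, (\ref{wv2}) and $H^1\subset L^4$. Next,
$$
a_h(w-V,E)=(\zeta,E)^h+a_h(w-v^n,E).
$$
The last bracket is at most $\gamma|w-V|_a|E|_a$ in modulus, because $\beta'>0$ and $\beta'(s)+\beta'(-s)=1$. Taking $\chi=E$ in (\ref{S3}) and in Lemma \ref{Lres}, we therefore obtain
\begin{align}
\tfrac12\delta_t|E|_h^2+\tfrac k2|\delta_tE|_h^2+|E|_a^2\le{}&-\kappa(\zeta,E)^h+\gamma|E|_h^2+\gamma|\eta|_a|E|_a\nonumber\\
&+C|\zeta|_h\|E\|_1^2+Ck^{2/3}|\zeta|_h|E|_a+C\eps\|E\|_1 .\label{E2}
\end{align}

\emph{4. Conclusion.} We add $\kappa$ times (\ref{E1}) to (\ref{E2}). The coupling terms combine into
$$
\kappa(E^{n-1}-E^n,\zeta^n)^h\le\tfrac k2|\delta_tE^n|_h^2+\tfrac{\kappa^2k}2|\zeta^n|_h^2 .
$$
Using (\ref{poin}), (\ref{small}) and Young's inequality, for $\eps_0$ small we arrive at
\begin{equation}\label{E3}
\delta_tX^n+|E^n|_a^2+\kappa|\zeta^n|_h^2\le C_1\gamma_nX^n+C\eps^2 .
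\end{equation}
By (\ref{poin}), there is $\lambda_1>0$ such that
\begin{equation}\label{E4}
\delta_tX^n+2\lambda_1X^n\le C_1\gamma_nX^n+C\eps^2 .
\end{equation}
The same inequalities hold at all earlier steps, and $C_1,\lambda_1,C$ are independent of $M$.

If $T<\infty$, the discrete Gronwall lemma gives $X^n\le C_2\eps^2$, with $C_2$ independent of $M$.

Suppose $T=\infty$. The exact solution satisfies (\ref{law}) in integrated form, as one sees by testing with $\ln(u+\delta)$ and letting $\delta\to0$. As in the proof of (\ref{U4}), it follows that $u(t)$ tends to its mean in $L^1$ and that $\nabla v(t)\to0$ in $L^2$. By (\ref{reg}) and compactness, $u(t)$ tends to its mean and $\Delta v(t)\to0$ uniformly in $\Omega$. So there is $T_0$, independent of $k,h,M$, such that $C_1\gamma_n\le\lambda_1$ for $t_n\ge T_0$ and small $h$. We apply the Gronwall lemma up to $T_0$. After $T_0$, (\ref{E4}) reads $(1+\lambda_1k)X^n\le X^{n-1}+Ck\eps^2$. Again $X^n\le C_2\eps^2$, with $C_2$ independent of $M$ and $n$.

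Choosing $M^2\ge\max\{1,C_2\}$ large enough to cover $n=0$, and then $\eps_0$, closes the induction.

The mean of (\ref{eta}) gives $|\delta_t\mean{\eta^n}+\mean{\eta^n}|\le C\eps$. Hence $|\mean{\eta^n}|\le C\eps$ and $\|\eta^n\|_1\le C\eps$. Summing (\ref{E3}) gives $k\sum_{m\le n}\|E^m\|_1^2\le C(1+t_n)\eps^2$. The theorem follows, because $U-u$ and $V-v$ are $O(h^2)$ in $L^2$ and $O(h)$ in $H^1$. \qed

\section{Conclusions}
For the chemo-repulsion model (\ref{model}) we have obtained a scheme with the following properties.
\begin{enumerate}
\item[(i)] Each time step consists of at most three scalar linear problems, which are uniquely solvable for all $k$ and $h$. The mass of $u$ is conserved and both unknowns are positive.
\item[(ii)] The unregularized energy satisfies the discrete law (\ref{dlaw}) for all $k$ and $h$, and it decays to its equilibrium value at the mesh-independent rate (\ref{U4}).
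\item[(iii)] Subsequences converge to global weak solutions for finite-energy data, in two and three dimensions, with no relation between $k$ and $h$.
\item[(iv)] Regular solutions in convex domains are approximated in $L^2$ with order $k+h^2$, uniformly in time and again with no relation between $k$ and $h$.
\end{enumerate}
The results have the following limitations. When the Galerkin weights are not all nonnegative, the Galerkin form is replaced by the Voronoi form, which is equivalent and consistent by Lemma \ref{Lmesh}. The balance law for $\int_\Omega v$, which is exact in \cite{GRR}, holds here up to the defect in (\ref{U2}). Since $u^n$ does not depend on $\mean{v^n}$, this defect can be removed by adding a constant to $v^n$, but then the sign of $v^n$ is no longer guaranteed. The regularity (\ref{reg}) is a hypothesis of Theorem \ref{Terr}. The work is theoretical, and we report no simulations.

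\end{document}
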